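\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem*{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cat}{\mathsf{C}}
\newcommand{\ind}{\widehat{\mathsf{C}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
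\newcommand{\one}{\mathbbm{1}}
\newcommand{\Bim}{\mathsf{Bim}_{\mathsf{fgp}}^{\mathsf{tr}}}
\newcommand{\rip}[2]{\langle #1\,|\,#2\rangle_B}
\newcommand{\lip}[2]{{}_B\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Rigid C*-tensor categories over semicircular C*-algebras]{A short realization of rigid C*-tensor categories as bimodules over semicircular C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Hartglass and Hern\'andez Palomares: every countably generated rigid C*-tensor category is a full category of finitely generated projective bimodules over a unital, simple, separable, exact C*-algebra with unique trace, whose $K_0$-group has the simple objects as a basis. We build the algebra on a Fock object of the category, using infinitely many semicircular generators labeled by the tensor unit. One averaging estimate then gives simplicity, uniqueness of the trace, finite bases and fullness. The proof uses no planar algebras, structure theory of free products, or $\mathrm{II}_1$ factors.
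\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of realizing an abstract tensor category by bimodules comes from subfactor theory. Popa \cite{Po95} constructed a subfactor from an arbitrary $\lambda$-lattice by means of amalgamated free products, and Guionnet, Jones and Shlyakhtenko (GJS) \cite{GJS10} found a planar algebraic version of the construction. Yamagami \cite{Ya03} realized rigid C*-tensor categories over free product factors. Brothier, Hartglass and Penneys \cite{BHP12} then showed that the single factor $L(\mathbb F_\infty)$ serves for all countably generated categories.

For C*-algebras, Yuan \cite{Yu19} obtained a realization without requiring separability. Hartglass and Hern\'andez Palomares \cite{HHP20} obtained one over a separable, simple, exact algebra with unique trace, and identified its $K_0$-group. Kitamura \cite{Ki24} has since realized these categories over Kirchberg algebras (see also \cite{GKN26}), but such algebras have no trace.

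The proof in \cite{HHP20} draws on a good deal of earlier work. Simplicity and uniqueness of the trace come from the analysis of GJS C*-algebras as reduced amalgamated free products over a graph \cite{HaPeI,HaPeII}. The K-theory comes from a KK-equivalence of Germain. Fullness is proved by building a second tensor functor, from C*-bimodules to bimodules over a $\mathrm{II}_1$ factor, and then invoking the main theorem of \cite{BHP12}. This suggests the following question.

\begin{question}
Can the algebra be chosen so that all of these properties follow directly from the relations among creation operators?
\end{question}

We show that it can, and so obtain a new proof of the whole of \cite[Theorem A]{HHP20}.

\begin{theoremalpha}\label{thm:A}
Let $\cat$ be a countably generated rigid C*-tensor category with simple unit. There are a unital, simple, separable, exact C*-algebra $B$ with a unique tracial state, and a fully faithful bi-involutive strong monoidal functor
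\[
\ff:\cat\hookrightarrow\Bim(B)
\]
to the finitely generated projective Hilbert $B$-bimodules that are normalized, minimal and compatible with the trace. The group $K_0(B)$ is free abelian with basis $[\ff(c)]$, where $c$ runs over the isomorphism classes of simple objects.
\end{theoremalpha}

The argument has four steps.

$\clubsuit$ We label an alphabet by objects $x_i$ of $\cat$, using every simple object and \emph{infinitely many copies of the tensor unit}. The Fock object $H$ is the direct sum of all words in the $x_i$. Semicircular morphisms $s_i:H\otimes x_i\to H$, together with $\cat$, generate spaces $\cB(a,b)$ of morphisms $H\otimes a\to H\otimes b$, and we set $B=\cB(\one,\one)$. Compressing to the empty word gives a faithful expectation $\E:\cB(a,b)\to\cat(a,b)$.

$\clubsuit\clubsuit$ The generators $s_1,s_2,\dots$ labeled by the unit lie in $B$. For every $T\in\cB(a,b)$ they satisfy
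\[
\frac1N\sum_{n=1}^N (s_n\otimes 1_b)\,T\,(s_n\otimes 1_a)\longrightarrow 1_H\otimes\E(T)\quad\text{in norm.}
\]
This takes a few lines to prove (Lemma \ref{lem:average}). It shows at once that $B$ is simple with unique trace, that $\cB(\one,a)$ has a finite basis, and that only the morphisms of $\cat$ commute with $B$. \textbf{This one limit replaces both the free product analysis and the passage through von Neumann algebras.}

$\clubsuit\clubsuit\clubsuit$ The functor is $\ff(a)=\cB(\one,a)$. Its properties are now formal, and we check them in Section \ref{sec:functor}.

$\clubsuit\clubsuit\clubsuit\clubsuit$ In Section \ref{sec:K}, a Fredholm index shows that the classes $[\ff(c)]$ are independent, and an explicit rotation of $H\otimes H$ shows that they generate $K_0(B)$.

Each ingredient has antecedents. The algebra is an operator-valued semicircular algebra in the sense of \cite{Sh99}, as in the orthogonal form of the GJS construction \cite{JSW10,HaPeI}. Working in the category itself, with separate letters for a simple object and its dual, is a device of Giorgetti and Yuan \cite{GY19}. Adjoining an auxiliary algebra freely in order to control relative commutants goes back to Popa \cite{Po95}. Averaging over infinitely many generators was used to prove simplicity and uniqueness of the trace for scalar $q$-Gaussian algebras \cite{BKS97,BCKW23}. The homotopy in Section \ref{sec:K} is Pimsner's \cite[Theorem 4.4]{Pi97}, and the extension of his theorem to semicircular algebras is due to Germain (see \cite{HaPeI}). We write the homotopy in a form that needs neither KK-theory nor a universal property. Our contribution is the choice of model, and the observation that in this model a single average also gives finite generation and fullness. The general facts recalled in Section \ref{sec:background} are the only results we quote.

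\section{Background}\label{sec:background}

\subsection{Rigid C*-tensor categories}

Throughout, $\cat$ is a countably generated rigid C*-tensor category with simple unit $\one$, direct sums and subobjects. We may take it to be strict. It is semisimple, its morphism spaces $\cat(a,b)$ are finite dimensional, and a set $\Irr$ of representatives of its simple objects is countable. We write $f^*$ for the dagger and $1_a$ for identities, and \textbf{we abbreviate the tensor product of objects $a\otimes b$ to $ab$}.

The following facts are in \cite{LR97} and \cite[Section 2.2]{NT13}. For each $a$, fix a dual $\bar a$ and a \textbf{standard} (or balanced) solution $\gamma_a:\one\to a\bar a$, $\varepsilon_a:\bar aa\to\one$ of the zig-zag equations, making the trivial choice for $a=\one$. Then
\[
\Tr(f)=\gamma_a^*(f\otimes 1)\gamma_a=\varepsilon_a(1\otimes f)\varepsilon_a^*,\qquad f\in\cat(a,a),
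\]
does not depend on the standard solution, and $\Tr(fg)=\Tr(gf)$. The pair $(\varepsilon_a^*,\gamma_a^*)$ is a standard solution for $\bar a$. Tensor products of standard solutions are standard, so $\Tr$ can be computed by closing off one tensor factor at a time.

The \textbf{bi-involutive structure} of $\cat$ consists of the conjugates $\bar f:\bar a\to\bar b$ of morphisms $f:a\to b$, and the unitaries $\nu:\bar b\bar a\to\overline{ab}$ and $\varphi:a\to\bar{\bar a}$. They are determined by
\begin{equation}\label{eq:duals}
(1_a\otimes\bar f)\gamma_a=(f^*\otimes 1_{\bar b})\gamma_b,\qquad
\gamma_{ab}=(1_{ab}\otimes\nu)(1_a\otimes\gamma_b\otimes 1_{\bar a})\gamma_a,\qquad
\varphi=(\gamma_a^*\otimes 1)(1_a\otimes\gamma_{\bar a}).
\end{equation}
For an endomorphism $f$ we have $\Tr(\bar f^{\,*})=\Tr(f)$.

We work in the \textbf{direct sum completion} $\ind$ of $\cat$ \cite[Section 2]{NY16}. Its objects are formal countable sums $L=\bigoplus_ka_k$ of objects of $\cat$. Its morphisms are the matrices over $\cat$ whose finite submatrices are uniformly bounded. Tensor products are formed summand by summand and entry by entry. This is a C*-tensor category containing $\cat$ as a full subcategory, and we suppress its associators, which only relabel summands. For $c\in\Irr$ the space $L_c=\Hom(c,L)$ is a Hilbert space, and a morphism $T:L\to M$ is the same as a bounded family of operators $T_c:L_c\to M_c$. We call $T$ \textbf{compact} if it is a norm limit of morphisms that factor through objects of $\cat$. Equivalently, $(T_c)$ lies in the $c_0$-sum of the spaces of compact operators $L_c\to M_c$.

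\subsection{Hilbert C*-bimodules}

Let $B$ be a unital C*-algebra with trivial center and a tracial state $\tau$. We use the definitions of \cite{KW00,HHP20}.

\begin{definition}\label{def:bim}
A \textbf{Hilbert $B$-bimodule} is a bimodule $Y$ that is a right Hilbert module under $\rip{\cdot}{\cdot}$ and a left Hilbert module under $\lip{\cdot}{\cdot}$, with equivalent norms, such that $\rip{y\xi}{\eta}=\rip{\xi}{y^*\eta}$ and $\lip{\xi y}{\eta}=\lip{\xi}{\eta y^*}$ for $y\in B$. The category $\Bim(B)$ has bimodule maps as morphisms, and its objects are the Hilbert bimodules that are:
\begin{itemize}
\item \textbf{finitely generated projective}: there are a finite right basis $(u_k)$ and a finite left basis $(\eta_l)$, meaning that $\xi=\sum_ku_k\rip{u_k}{\xi}=\sum_l\lip{\xi}{\eta_l}\eta_l$ for all $\xi$;
\item \textbf{normalized and minimal}: $\sum_k\lip{\theta u_k}{u_k}=\sum_l\rip{\eta_l}{\theta\eta_l}$ for every bimodule endomorphism $\theta$;
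\item \textbf{compatible with the trace}: $\tau(\lip{\xi}{\eta})=\tau(\rip{\eta}{\xi})$ for all $\xi,\eta$.
\end{itemize}
\end{definition}

The dagger is the adjoint. The tensor product $Y\boxtimes Z$ is taken over $B$, with
\[
\rip{\xi\boxtimes\eta}{\xi'\boxtimes\eta'}=\rip{\eta}{\rip{\xi}{\xi'}\eta'},\qquad
\lip{\xi\boxtimes\eta}{\xi'\boxtimes\eta'}=\lip{\xi\,\lip{\eta}{\eta'}}{\xi'}.
\]
The conjugate bimodule $\overline Y$ has $y\bar\xi z=\overline{z^*\xi y^*}$, $\rip{\bar\xi}{\bar\eta}=\lip{\xi}{\eta}$ and $\lip{\bar\xi}{\bar\eta}=\rip{\xi}{\eta}$. The bi-involutive structure is $\bar\theta(\bar\xi)=\overline{\theta\xi}$, $\nu(\bar\eta\boxtimes\bar\xi)=\overline{\xi\boxtimes\eta}$ and $\varphi(\xi)=\bar{\bar\xi}$.

\begin{definition}\label{def:biinv}
Let $\ff:\cat\to\Bim(B)$ be a dagger monoidal functor with $\ff(\one)=B$ and unitary tensorator $\mu$. It is \textbf{bi-involutive} if it comes with natural unitaries $\chi_a:\ff(\bar a)\to\overline{\ff(a)}$ such that $\chi_\one(y)=\overline{y^*}$ and
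\begin{equation}\label{eq:biinv}
\chi_{ab}\circ\ff(\nu)\circ\mu_{\bar b,\bar a}=\overline{\mu_{a,b}}\circ\nu\circ(\chi_b\boxtimes\chi_a),\qquad
\overline{\chi_a}\circ\chi_{\bar a}\circ\ff(\varphi)=\varphi.
\end{equation}
\end{definition}

\subsection{Exactness and K-theory}\label{sec:facts}

If a compact group acts continuously on a C*-algebra and the fixed point algebra is nuclear, then the algebra is nuclear \cite[Theorem 4.5.2]{BO08}. Every C*-subalgebra of a nuclear C*-algebra is exact \cite{BO08}. K-theory is continuous, homotopy invariant, split exact, and additive on $*$-homomorphisms with orthogonal ranges \cite{RLL00}. The inclusion of a full corner in a separable C*-algebra induces an isomorphism in K-theory, as a consequence of \cite{Br77}.

\section{Semicircular Algebras}\label{sec:algebra}

\subsection{The Fock construction}

\begin{notation}
Our alphabet is the countable set $I=\N\sqcup(\Irr\times\{+,-\})$. To each letter $i$ we attach a letter $\bar\imath$, an object $x_i$, and a \textbf{contraction} $e_i:x_ix_{\bar\imath}\to\one$:
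\[
\begin{array}{c|ccc}
i&\bar\imath&x_i&e_i\\ \hline
n\in\N&n&\one&1_\one\\
(c,+)&(c,-)&c&\gamma_c^*\\
(c,-)&(c,+)&\bar c&\varepsilon_c
\end{array}
\]
The zig-zag equations become
\begin{equation}\label{eq:zigzag}
(e_i\otimes 1)(1\otimes e_{\bar\imath}^*)=1_{x_i}=(1\otimes e_{\bar\imath})(e_i^*\otimes 1).
\end{equation}
For a word $w=i_1\cdots i_k$ of length $|w|=k\ge0$, put $x_w=x_{i_1}\cdots x_{i_k}$.
\end{notation}

\begin{definition}
The \textbf{Fock object} is $H=\bigoplus_wx_w\in\ind$, the sum being over all words. We write $\iota_w:x_w\to H$ for the inclusions and $\Omega=\iota_\emptyset:\one\to H$ for the \textbf{vacuum}. The \textbf{creation operator} $r_w:Hx_w\to H$ is the isometry that appends $w$, so that $r_w(\iota_v\otimes 1)=\iota_{vw}$. The \textbf{semicircular operator} of a letter $i$ is
\begin{equation}\label{eq:s}
s_i=r_i+(1_H\otimes e_{\bar\imath})(r_{\bar\imath}^*\otimes 1_{x_i}):Hx_i\to H.
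\end{equation}
\end{definition}

The first term of $s_i$ appends $i$. The second vanishes unless the word ends in $\bar\imath$, in which case it contracts that letter with $i$. For $n\in\N$ we have $s_n=r_n+r_n^*$. Taking adjoints in \eqref{eq:s} and using \eqref{eq:zigzag} gives
\begin{equation}\label{eq:sstar}
s_i^*=(s_{\bar\imath}\otimes 1_{x_i})(1_H\otimes e_{\bar\imath}^*).
\end{equation}

\begin{definition}
A \textbf{generator} is a morphism $1_H\otimes f$ with $f$ a morphism of $\cat$, or $s_i\otimes 1_c$ with $i\in I$ and $c\in\cat$. For $a,b\in\cat$, let $\cB(a,b)\subset\Hom(Ha,Hb)$ be the closed span of the composites of generators. We set
\[
B=\cB(\one,\one).
\]
\end{definition}

The spaces $\cB(a,b)$ are closed under composition and under $T\mapsto T\otimes 1_c$. By \eqref{eq:sstar} they are also closed under adjoints. In particular, $B$ is a unital C*-algebra.

We also need the \textbf{Toeplitz spaces} $\cT(a,b)$, defined as the closed spans of the \textbf{monomials}
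\[
[v,f,w]=(r_v\otimes 1_b)(1_H\otimes f)(r_w^*\otimes 1_a),\qquad f\in\cat(x_wa,x_vb).
\]
The range of $r_v$ consists of the words ending in $v$. Hence $r_w^*r_v=0$ unless one of $v,w$ is a suffix of the other, while $r_w^*r_{uw}=r_u\otimes 1_{x_w}$. So the only products of monomials that can be nonzero are
\begin{equation}\label{eq:monomials}
[v,f,w]\,[uw,g,w']=[uv,(1_{x_u}\otimes f)g,w']
\end{equation}
and their adjoints. Thus $\cT$ is closed under composition, adjoints and $T\mapsto T\otimes 1_c$. It contains the generators, so $\cB(a,b)\subset\cT(a,b)$.

\begin{proposition}\label{prop:exact}
The C*-algebra $B$ is separable and exact.
\end{proposition}

\begin{proof}
Each $\cT(a,b)$ is the closed span of countably many finite dimensional spaces, so it is separable. For $|\lambda|=1$, conjugation by $\bigoplus_w\lambda^{|w|}1_{x_w}$ multiplies $[v,f,w]\in\cT(\one,\one)$ by $\lambda^{|v|-|w|}$. This defines a continuous circle action on $\cT(\one,\one)$, whose fixed point algebra is the closed span of the monomials with $|v|=|w|$. If we bound this common length and use only finitely many letters, these monomials span a finite dimensional $*$-algebra, by \eqref{eq:monomials}. So the fixed point algebra is AF. By Section \ref{sec:facts}, $\cT(\one,\one)$ is nuclear and its subalgebra $B$ is exact.
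\end{proof}

\subsection{A conditional expectation and a trace}

For $T\in\cT(a,b)$ define
\[
\E(T)=(\Omega^*\otimes 1_b)\,T\,(\Omega\otimes 1_a)\in\cat(a,b),
\]
and put $\tau(T)=\Tr(\E(T))$ when $a=b$. The map $\E$ is contractive, and for morphisms $f,g$ of $\cat$ we have $\E(1_H\otimes f)=f$ and $\E((1_H\otimes f)T(1_H\otimes g))=f\E(T)g$. On $B$, the map $\tau=\E$ is a state.

\begin{proposition}\label{prop:trace}
Let $S\in\cB(a,b)$ and $T\in\cB(b,a)$.
\begin{enumerate}
\item If $\E(S^*S)=0$, then $S=0$.
\item $\tau(ST)=\tau(TS)$.
\end{enumerate}
\end{proposition}

\begin{proof}
As in the scalar case, we use the mirror images of the $s_j$. Let $\ell_j:x_jH\to H$ prepend the letter $j$, and put
\[
\tilde s_j=\ell_j+(e_j\otimes 1_H)(1_{x_j}\otimes\ell_{\bar\jmath}^*):x_jH\to H.
\]
Then $s_i(\tilde s_j\otimes 1_{x_i})=\tilde s_j(1_{x_j}\otimes s_i)$. Indeed, on the summand $x_jx_wx_i$ with $|w|\ge2$, each side is a sum of four terms: leave $jwi$ unchanged, contract its first two letters, contract its last two letters, or contract both pairs. Here a contraction of letters that do not match is zero. When $|w|=1$, each side consists of the first three terms. When $w=\emptyset$, each side is $\iota_{ji}+\delta_{i,\bar\jmath}\,\Omega e_j$. It follows that
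\begin{equation}\label{eq:commute}
S(\tilde s_j\otimes 1_a)=(\tilde s_j\otimes 1_b)(1_{x_j}\otimes S)
\end{equation}
for every generator $S$, and hence for every $S\in\cB(a,b)$.

(1) The hypothesis says that $S(\iota_w\otimes 1_a)=0$ for $w=\emptyset$. Suppose this holds for all words of length at most $|w|$. By \eqref{eq:commute}, $S$ annihilates $\big(\tilde s_j(1_{x_j}\otimes\iota_w)\big)\otimes 1_a$. But $\tilde s_j(1_{x_j}\otimes\iota_w)-\iota_{jw}$ is zero or factors through a word shorter than $w$. Thus $S(\iota_{jw}\otimes 1_a)=0$, and $S=0$ by induction.

(2) The morphisms $S$ for which the identity holds for all $T$ are closed under composites, linear combinations and limits, and they include all $1_H\otimes f$. So let $S=s_i\otimes 1_c$ and $T\in\cB(c,x_ic)$, and put
\[
g=(\iota_{\bar\imath}^*\otimes 1_{x_ic})\,T\,(\Omega\otimes 1_c)\in\cat(c,x_{\bar\imath}x_ic).
\]
The definitions give
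\[
\Omega^*s_i=e_{\bar\imath}(\iota_{\bar\imath}^*\otimes 1_{x_i}),\qquad
\Omega^*\tilde s_i=e_i(1_{x_i}\otimes\iota_{\bar\imath}^*),\qquad
s_i(\Omega\otimes 1_{x_i})=\iota_i=\tilde s_i(1_{x_i}\otimes\Omega).
\]
The first identity shows that $\E(ST)=(e_{\bar\imath}\otimes 1_c)g$. The other two, with \eqref{eq:commute} for $T$, show that
\[
\E(TS)=(\Omega^*\otimes 1_{x_ic})\,T\,(\tilde s_i\otimes 1_c)(1_{x_i}\otimes\Omega\otimes 1_c)=(e_i\otimes 1_{x_ic})(1_{x_i}\otimes g).
\]
Closing off the factor $x_i$ and applying \eqref{eq:zigzag}, we get
\[
(e_{\bar\imath}\otimes 1_c)\big(1_{x_{\bar\imath}}\otimes\E(TS)\big)(e_{\bar\imath}^*\otimes 1_c)=(e_{\bar\imath}\otimes 1_c)g=\E(ST).
\]
Now apply $\Tr$.
\end{proof}

\subsection{Averaging}

\begin{notation}
From here to the end of Section \ref{sec:functor}, we identify $f\in\cat(a,b)$ with $1_H\otimes f\in\cB(a,b)$. No information is lost, since $\E(1_H\otimes f)=f$.
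\end{notation}

The next lemma is the reason for including $\N$ in the alphabet.

\begin{lemma}\label{lem:average}
For every $T\in\cB(a,b)$,
\[
A_N(T):=\frac1N\sum_{n=1}^N(s_n\otimes 1_b)\,T\,(s_n\otimes 1_a)\longrightarrow\E(T)\quad\text{in norm.}
\]
\end{lemma}

\begin{proof}
We omit $\otimes 1_a$ and $\otimes 1_b$. Since $s_n=r_n+r_n^*$,
\[
s_nTs_n=r_n^*Tr_n+r_n(Ts_n)+(r_n^*T)r_n^*.
\]
The $r_n$ are isometries with orthogonal ranges, so for any morphisms $Y_n$ we have $\|\sum_{n\le N}r_nY_n\|^2=\|\sum_{n\le N}Y_n^*Y_n\|\le N\max_n\|Y_n\|^2$. Hence the last two terms contribute at most $3\|T\|/\sqrt N$ to $A_N(T)$.

It remains to see that $r_n^*Tr_n\to\E(T)$. These maps are contractive on $\cT(a,b)$, so it suffices to treat a monomial $T=[v,f,w]$. If $v=w=\emptyset$, both sides equal $f$. Otherwise $\E(T)=0$, and $r_n^*Tr_n=0$ whenever $n$ occurs in neither $v$ nor $w$.
\end{proof}

\begin{corollary}\label{cor:main}
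The following statements hold.
\begin{enumerate}
\item $B$ is simple, and $\tau$ is its only tracial state.
\item If $T\in\cB(a,b)$ satisfies $T(y\otimes 1_a)=(y\otimes 1_b)T$ for all $y\in B$, then $T\in\cat(a,b)$.
\item For every $a\in\cat$ there are finitely many $u_k\in\cB(\one,a)$ with $\sum_ku_ku_k^*=1_a$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Proposition \ref{prop:trace}, $\tau$ is a faithful tracial state on $B$. A closed ideal containing $y\ne0$ contains $\lim A_N(y^*y)=\tau(y^*y)1$, so it is all of $B$. Any tracial state $\tau'$ satisfies $\tau'(A_N(y))=\tau'(yA_N(1))$. In the limit this reads $\tau(y)=\tau'(y)$.

(2) Since $s_n\in B$, we have $A_N(T)=TA_N(1_a)$. In the limit this reads $\E(T)=T$.

(3) Every object is a finite orthogonal sum of copies of objects $x_i$, so we may assume $a=x_i$. Since $\E(s_i^*s_i)=\iota_i^*\iota_i=1_a$, the positive element $h=NA_N(s_i^*s_i)$ of $\cB(a,a)$ is invertible for some $N$. Take $u_n=h^{-1/2}(s_n\otimes 1_a)s_i^*$ for $n\le N$.
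\end{proof}

\section{Realizing the Category as Bimodules}\label{sec:functor}

For $a\in\cat$ and $f\in\cat(a,b)$ define
\[
\ff(a)=\cB(\one,a),\qquad\ff(f)\xi=f\xi,\qquad\rip{\xi}{\eta}=\xi^*\eta.
\]
For $\xi\in\ff(a)$ and $\eta\in\ff(b)$ define a \textbf{product} and a \textbf{conjugate} by
\[
\xi\wedge\eta=(\xi\otimes 1_b)\eta\in\ff(ab),\qquad
\xi^\#=(\xi^*\otimes 1_{\bar a})\gamma_a\in\ff(\bar a).
\]
On $\ff(\one)=B$ these are the usual product and adjoint. The product $\wedge$ is associative, so it makes each $\ff(a)$ a $B$-bimodule. The norm $\|\xi^*\xi\|^{1/2}$ is the operator norm, so $\ff(a)$ is a right Hilbert module. The left action, which is composition with $y\otimes 1_a$, is a $*$-representation. Each $\ff(f)$ is a bimodule map with adjoint $\ff(f^*)$. The $u_k$ of Corollary \ref{cor:main}(3) form a right basis of $\ff(a)$.

\begin{proposition}\label{prop:full}
Every right $B$-linear map $\theta:\ff(a)\to\ff(b)$ is composition with a unique $T\in\cB(a,b)$. If $\theta$ is a bimodule map, then $T\in\cat(a,b)$. Thus $\ff$ is fully faithful.
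\end{proposition}

\begin{proof}
The element $T=\sum_k\theta(u_k)u_k^*$ satisfies $T\xi=\theta(\sum_ku_ku_k^*\xi)=\theta(\xi)$. It is unique, because any $T$ equals $\sum_k(Tu_k)u_k^*$. If $\theta$ is also left linear, uniqueness gives $T(y\otimes 1_a)=(y\otimes 1_b)T$ for all $y\in B$, and Corollary \ref{cor:main}(2) applies.
\end{proof}

We obtain the left-handed structure from the right-handed one by conjugation.

\begin{lemma}\label{lem:sharp}
For $\xi\in\ff(a)$, $\eta\in\ff(b)$ and $f\in\cat(a,b)$,
\begin{equation}\label{eq:sharp}
(f\xi)^\#=\bar f\xi^\#,\qquad(\xi\wedge\eta)^\#=\nu(\eta^\#\wedge\xi^\#),\qquad\xi^{\#\#}=\varphi\xi.
\end{equation}
The map $\#:\ff(a)\to\ff(\bar a)$ is a bounded conjugate-linear bijection with bounded inverse, and $(y\wedge\xi\wedge z)^\#=z^*\wedge\xi^\#\wedge y^*$ for $y,z\in B$.
\end{lemma}

\begin{proof}
By \eqref{eq:duals} and the interchange law,
\begin{align*}
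(f\xi)^\#&=(\xi^*\otimes 1_{\bar b})(1_a\otimes\bar f)\gamma_a=\bar f\xi^\#,\\
(\xi\wedge\eta)^\#&=\nu(\eta^*\otimes 1_{\bar b\bar a})(\xi^*\otimes 1_{b\bar b\bar a})(1_a\otimes\gamma_b\otimes 1_{\bar a})\gamma_a=\nu(\eta^\#\otimes 1_{\bar a})\xi^\#,\\
\xi^{\#\#}&=(\gamma_a^*\otimes 1_{\bar{\bar a}})(\xi\otimes 1_{\bar a\bar{\bar a}})\gamma_{\bar a}=(\gamma_a^*\otimes 1_{\bar{\bar a}})(1_a\otimes\gamma_{\bar a})\xi=\varphi\xi.
\end{align*}
The last identity shows that $\#$ is injective on every $\ff(a)$, and that $\#:\ff(\bar a)\to\ff(\bar{\bar a})$ is surjective. The latter map is therefore bijective. Hence so is $\#:\ff(a)\to\ff(\bar a)$, with inverse $\zeta\mapsto\varphi^*\zeta^\#$. Both maps are clearly bounded. The final claim is the second identity with one of the objects equal to $\one$.
\end{proof}

Define the left inner product on $\ff(a)$ by
\begin{equation}\label{eq:left}
\lip{\xi}{\eta}=\rip{\xi^\#}{\eta^\#}=\gamma_a^*(\xi\eta^*\otimes 1_{\bar a})\gamma_a.
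\end{equation}
Since $\varphi$ is unitary, we also have $\lip{\xi^\#}{\eta^\#}=\rip{\xi}{\eta}$.

\begin{proposition}\label{prop:objects}
Each $\ff(a)$ is an object of $\Bim(B)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sharp}, the left-handed axioms for $\ff(a)$ are the right-handed axioms for $\ff(\bar a)$, and the two norms are equivalent. Let $(u_k)$ and $(\eta_l^\#)$ be families as in Corollary \ref{cor:main}(3) for $a$ and $\bar a$. Then $(u_k)$ is a right basis of $\ff(a)$ and $(\eta_l)$ is a left basis. By Proposition \ref{prop:full}, every bimodule endomorphism is given by some $f\in\cat(a,a)$. By \eqref{eq:left},
\[
\sum_k\lip{fu_k}{u_k}=\Tr(f)=\Tr(\bar f^{\,*})=\sum_l\lip{\eta_l^\#}{\bar f\eta_l^\#}=\sum_l\rip{\eta_l}{f\eta_l},
\]
so $\ff(a)$ is normalized and minimal. Finally, Proposition \ref{prop:trace}(2) gives
\[
\tau(\lip{\xi}{\eta})=\gamma_a^*(\E(\xi\eta^*)\otimes 1_{\bar a})\gamma_a=\tau(\xi\eta^*)=\tau(\eta^*\xi)=\tau(\rip{\eta}{\xi}).\qedhere
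\]
\end{proof}

\begin{proposition}\label{prop:monoidal}
The functor $\ff$ is strong monoidal and bi-involutive, with structure maps
\[
\mu_{a,b}(\xi\boxtimes\eta)=\xi\wedge\eta,\qquad\chi_a(\xi^\#)=\bar\xi.
\]
\end{proposition}

\begin{proof}
Since $\wedge$ is associative and unital, $\mu$ is a well-defined bimodule map that satisfies the coherence axioms. It is natural by the interchange law. It is onto, because $\zeta=\sum_ku_k\wedge\big((u_k^*\otimes 1_b)\zeta\big)$ for $\zeta\in\ff(ab)$. It preserves right inner products, because
\[
(\xi\wedge\eta)^*(\xi'\wedge\eta')=\eta^*(\xi^*\xi'\otimes 1_b)\eta'.
\]
By this identity and Lemma \ref{lem:sharp}, it preserves left inner products as well:
\[
\lip{\xi\wedge\eta}{\xi'\wedge\eta'}=\rip{\eta^\#\wedge\xi^\#}{\eta'^\#\wedge\xi'^\#}=\rip{\xi^\#}{\lip{\eta}{\eta'}\wedge\xi'^\#}=\lip{\xi\wedge\lip{\eta}{\eta'}}{\xi'}.
\]

By Lemma \ref{lem:sharp} and \eqref{eq:left}, $\chi_a$ is a bimodule isomorphism preserving both inner products, and $\chi_\one(y)=\overline{y^*}$. The three identities in \eqref{eq:sharp} are the remaining axioms. The first is naturality of $\chi$. The second says that both sides of the first equation in \eqref{eq:biinv} send $\eta^\#\boxtimes\xi^\#$ to $\overline{\xi\wedge\eta}$. The third says that both sides of the second equation send $\xi$ to $\bar{\bar\xi}$.
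\end{proof}

\section{Computing the K-theory}\label{sec:K}

We write $1_H\otimes f$ in full again. By a \textbf{representation} on an object $L\in\ind$ we mean a family of contractive linear maps $\alpha:\cT(a,b)\to\Hom(La,Lb)$ that preserves composition, adjoints and $-\otimes 1_c$, and satisfies $\alpha(1_H\otimes f)=p\otimes f$ for a fixed projection $p\in\End(L)$. We call $p$ the \textbf{support} of $\alpha$. A representation is determined by its support and its values on the $r_i$. By \eqref{eq:s},
\begin{equation}\label{eq:rep}
\alpha(s_i)=\alpha(r_i)+(1_L\otimes e_{\bar\imath})(\alpha(r_{\bar\imath})^*\otimes 1_{x_i}).
\end{equation}

Put $X=\bigoplus_{i\in I}x_i$ and $P=\Omega\Omega^*$. Splitting off the first letter of each nonempty word gives $H=\one\oplus XH$. Hence
\[
\rho(T)=0\oplus(1_X\otimes T):a\oplus XHa\longrightarrow b\oplus XHb
\]
defines a representation on $H$ with support $1-P$.

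\begin{lemma}\label{lem:compact}
For every $T\in\cT(a,b)$, the morphism $T-\rho(T)$ is compact.
\end{lemma}

\begin{proof}
The difference is $P\otimes f$ for $T=1_H\otimes f$, and it is $\iota_i(\Omega^*\otimes 1_{x_i})$ for $T=r_i$. The property passes to adjoints, composites, linear combinations, limits and $T\otimes 1_c$.
\end{proof}

\begin{proposition}\label{prop:independent}
The classes $[\ff(c)]\in K_0(B)$, for $c\in\Irr$, are linearly independent over $\mathbb Z$.
\end{proposition}

\begin{proof}
Any relation can be written as $[\ff(a)]=[\ff(b)]$, and we must show that $a\cong b$. After adding the same number of copies of $\one$ to $a$ and $b$, we may assume that $\ff(a)\cong\ff(b)$ as right modules. Proposition \ref{prop:full} then gives an invertible $T\in\cB(a,b)$. Fix $c\in\Irr$. Since $1_X\otimes T$ is invertible, the Hilbert space operator $\rho(T)_c$ is Fredholm of index $\dim\cat(c,a)-\dim\cat(c,b)$. It is also a compact perturbation of the invertible operator $T_c$, so this index is zero.
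\end{proof}

To prove that these classes generate, we use three representations on $HH$:
\[
\pi_0(T)=1_H\otimes T,\qquad\sigma(T)=1_H\otimes\rho(T),\qquad
\kappa(T)=(1_H\otimes\Omega\otimes 1_b)\,T\,(1_H\otimes\Omega^*\otimes 1_a).
\]
Their supports are $1$, $1_H\otimes(1-P)$ and $1_H\otimes P$. The last two are orthogonal, so $\sigma+\kappa$ is a representation with support $1$.

\begin{lemma}\label{lem:rotation}
There are representations $\pi_t$ on $HH$ with support $1$, for $0\le t\le1$, running from $\pi_0$ to $\pi_1=\sigma+\kappa$, such that
\begin{equation}\label{eq:rotation}
\pi_t(T)-\sigma(T)=\sqrt{1-t^2}\,\big(\pi_0(T)-\sigma(T)\big)+t\,\kappa(T)
\end{equation}
whenever $T=r_i$ or $T=s_i\otimes 1_c$.
\end{lemma}

\begin{proof}
Group the summands $x_vx_w$ of $HH$ according to the word $z=vw$. This gives $HH=\bigoplus_z\C^{|z|+1}\otimes x_z$, where the basis vectors $\delta_0,\dots,\delta_{|z|}$ record the length of $v$. Let $|z|=n$. Each of $\pi_0(r_i)$, $\sigma(r_i)$ and $\kappa(r_i)$ maps $\C^{n+1}\otimes x_zx_i$ to $\C^{n+2}\otimes x_{zi}$ by a scalar matrix:
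\[
\begin{array}{c|ccc}
&\pi_0(r_i)&\sigma(r_i)&\kappa(r_i)\\ \hline
\delta_k\ (k<n)&\delta_k&\delta_k&0\\
\delta_n&\delta_n&0&\delta_{n+1}
\end{array}
\]
Let $G_n$ be the rotation of $\C^{n+2}$ in the plane of $\delta_n,\delta_{n+1}$ that sends $\delta_n$ to $\sqrt{1-t^2}\,\delta_n+t\delta_{n+1}$. Define unitaries $V_n$ on $\C^{n+1}$ by $V_0=1$ and $V_{n+1}=G_n(V_n\oplus1)$, and put
\[
U=\bigoplus_zV_{|z|}\otimes 1_{x_z},\qquad\pi_t(T)=(U\otimes 1_b)\,\pi_0(T)\,(U^*\otimes 1_a).
\]
This is a representation with support $1$, and $U=1$ when $t=0$. The matrix of $\pi_t(r_i)$ is the restriction of $V_{n+1}(V_n^*\oplus1)=G_n$ to $\C^{n+1}$. Comparing with the table proves \eqref{eq:rotation} for $r_i$, and therefore $\pi_1=\sigma+\kappa$. The case of $s_i\otimes 1_c$ follows from \eqref{eq:rep}, since the coefficients in \eqref{eq:rotation} are real.
\end{proof}

Let $\cD(a,b)\subset\Hom(HHa,HHb)$ be the closed span of the morphisms
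\[
(1_H\otimes g)\,S\,(1_H\otimes f),\qquad c,d\in\cat,\quad f:Ha\to c,\quad S\in\cB(c,d),\quad g:d\to Hb.
\]
These spaces are closed under adjoints, under composition with each other, and under composition with any morphism of the form $1_H\otimes h$, such as $\sigma(T)$. They contain $\kappa(T)$ for $T\in\cB(a,b)$, and $1_H\otimes h$ for compact $h$.

\begin{lemma}\label{lem:path}
For every $T\in\cB(a,b)$, the map $t\mapsto\Delta_t(T):=\pi_t(T)-\sigma(T)$ is a norm continuous path in $\cD(a,b)$.
\end{lemma}

\begin{proof}
For $T=1_H\otimes f$ we have $\Delta_t(T)=\kappa(T)$. For $T=s_i\otimes 1_c$, use \eqref{eq:rotation} and Lemma \ref{lem:compact}. The property passes to composites, because
\[
\Delta_t(ST)=\Delta_t(S)\Delta_t(T)+\sigma(S)\Delta_t(T)+\Delta_t(S)\sigma(T).
\]
It passes to the closed span, because $\|\Delta_t(T)\|\le2\|T\|$.
\end{proof}

\begin{proposition}\label{prop:generate}
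The classes $[\ff(c)]$, for $c\in\Irr$, generate $K_0(B)$.
\end{proposition}

\begin{proof}
Consider the separable C*-algebra $D=\cD(\one,\one)$. The map $\kappa$ identifies $B$ with the corner of $D$ cut out by $1_H\otimes P$. Let $c\in\cat$, let $g:c\to H$ be an isometry, and choose $u_k\in\ff(c)$ with $\sum_ku_ku_k^*=1$. The elements $m_k=(1_H\otimes g)u_k(1_H\otimes\Omega^*)$ of $D(1_H\otimes P)$ satisfy
\begin{equation}\label{eq:corner}
\sum_km_km_k^*=1_H\otimes gg^*,\qquad m_k^*m_l=\kappa(u_k^*u_l).
\end{equation}
As $g$ runs over the inclusions of finite sums of words, the projections $1_H\otimes gg^*$ form an approximate unit for $D$. So the corner is full, and $\kappa_*:K_0(B)\to K_0(D)$ is an isomorphism. The matrix $(u_k^*u_l)$ is a projection representing $[\ff(c)]$. Hence \eqref{eq:corner} also gives $[1_H\otimes gg^*]=\kappa_*[\ff(c)]$.

Let $J\subset D$ consist of the $1_H\otimes h$ with $h\in\End(H)$ compact. It is the $c_0$-sum of the algebras of compact operators on the Hilbert spaces $H_c$. So $K_0(J)$ is generated by the classes $[1_H\otimes gg^*]$, with $c\in\Irr$ and $g:c\to H$ an isometry. It therefore suffices to show that $\kappa_*$ takes values in the image of $K_0(J)$.

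Form the C*-algebras
\[
Q=\{(y,\sigma(y)+m):y\in B,\ m\in D\}\ \supset\ Q'=\{(y,\sigma(y)+m):y\in B,\ m\in J\}
\]
inside $B\oplus\End(HH)$. They are extensions of $B$ by $D$ and by $J$, both split by $\hat\sigma(y)=(y,\sigma(y))$. In particular, $K_0(D)$ embeds in $K_0(Q)$. By Lemma \ref{lem:path}, $\hat\pi_t(y)=(y,\pi_t(y))$ is a homotopy of $*$-homomorphisms $B\to Q$. Its endpoint $\hat\pi_1$ is the orthogonal sum of $\hat\sigma$ and $(0,\kappa)$. So, as maps into $K_0(Q)$,
\[
\kappa_*=(\hat\pi_1)_*-\hat\sigma_*=(\hat\pi_0)_*-\hat\sigma_*.
\]
By Lemma \ref{lem:compact}, $\hat\pi_0$ takes values in $Q'$. Thus $\hat\pi_0$ and $\hat\sigma$ are both splittings of $Q'\to B$. The difference $(\hat\pi_0)_*-\hat\sigma_*$ therefore factors through the kernel of $K_0(Q')\to K_0(B)$, which is $K_0(J)$.
\end{proof}

We can now assemble the main result.

\begin{proof}[Proof of Theorem \ref{thm:A}]
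The unital C*-algebra $B$ is separable and exact by Proposition \ref{prop:exact}. It is simple with a unique tracial state by Corollary \ref{cor:main}. The functor $\ff$ takes values in $\Bim(B)$ by Proposition \ref{prop:objects}, is fully faithful by Proposition \ref{prop:full}, and is strong monoidal and bi-involutive by Proposition \ref{prop:monoidal}. By Propositions \ref{prop:independent} and \ref{prop:generate}, the classes $[\ff(c)]$ with $c\in\Irr$ form a basis of $K_0(B)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:A} is an existence statement, and we have used the freedom to choose $B$. Our alphabet is infinite even when $\cat$ has a single generator $x$, and we do not claim that $B$ is isomorphic to the algebra built from $x$ in \cite{HHP20}. The functor from C*-bimodules to von Neumann bimodules constructed there is a separate result, which we neither use nor reprove.
\end{remark}

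\end{document}
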